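\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\intt}{\operatorname{int}}
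\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rot}{\operatorname{Rot}}

\begin{document}

\title[Generic historic behavior: exact criterion and limit sets]{Generic historic behavior on Baire spaces: \\ an exact criterion and the possible limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A30, 37B05, 37B10, 37E45, 54E52.}
\keywords{Baire space; Historic behavior; Irregular set; Sensitivity; Minimal subshift; Rotation set}

\begin{abstract}
Carvalho, Coelho, Salgado and Varandas gave a sensitivity condition which forces a bounded sequence of continuous functions on a Baire metric space to diverge at a generic point. We replace it by a necessary and sufficient condition, valid on every Baire space, and compute the limit set of a generic point. For the Birkhoff averages of a transitive map on a separable Baire metric space, one generic set serves all bounded continuous observables precisely when generic orbits do not lose mass. We then determine which generic limit sets occur: every continuum does, already in a minimal subshift all of whose limit measures are ergodic. As an application, we prove a conjecture of J\"ager, Passeggi and \v{S}timac on the rotation sets of minimal sets of torus homeomorphisms.
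\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historic behavior}

Throughout, $X$ is a compact metric space and $Y$ is a Baire space. A subset of $Y$ is \emph{Baire generic} if its complement is meagre. A \emph{continuum} is a non-empty compact connected metric space.

Let $\Phi=(\varphi_n)_{n\in\N}$ be a sequence of continuous maps from $Y$ to a metric space. We write $W_\Phi(y)$ for the set of limits of subsequences of $(\varphi_n(y))_n$, and $\cI(\Phi)$ for the \emph{irregular set}, formed by the points $y$ at which this sequence does not converge. The main examples come from a continuous map $T\colon Y\to Y$. They are the empirical measures and the Birkhoff averages of a bounded continuous observable $\varphi$,
$$E_n(y)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jy} \qquad\text{and}\qquad \varphi_n(y)=\int\varphi\,dE_n(y).$$
For Birkhoff averages we write $W_\varphi(y)$ and $\cI(T,\varphi)$, and the points of $\cI(T,\varphi)$ are said to have \emph{historic behavior}. When the phase space is compact and metric, $V_T(y)$ denotes the set of weak$^*$ accumulation points of $(E_n(y))_n$.

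The set $\cI(T,\varphi)$ is null for every invariant probability measure, but it is often Baire generic, as Dowker \cite{Dow} already observed. Extending a criterion of Carvalho and Varandas \cite{CV}, Carvalho, Coelho, Salgado and Varandas introduced the following notion for real-valued $\Phi$. The space $Y$ is \emph{$\Phi$-sensitive} if there are $\vep>0$ and dense sets $A,B\subset Y$ such that, for all $a\in A$ and $b\in B$, some $r\in W_\Phi(a)$ and $s\in W_\Phi(b)$ satisfy $|r-s|>\vep$.

\begin{theorem}\cite[Theorem A]{CCSV}\label{thm:CCSV}
Let $Y$ be a Baire metric space and let $\Phi$ be a sequence of bounded continuous real functions with $\limsup_n\|\varphi_n\|_\infty<\infty$. If $Y$ is $\Phi$-sensitive, then $\cI(\Phi)$ is Baire generic.
\end{theorem}

The hypothesis is not necessary (Example~\ref{ex:weak}), the conclusion does not say how a generic point oscillates, and the generic set depends on the observable. More is known for maps of compact spaces. Winkler \cite{Win} and Hou, Lin and Tian \cite[Theorem B]{HLT} showed that, if $T$ is transitive, then $V_T(x)$ is generically the union of the sets $V_T(x')$ over all points $x'$ with dense orbit. Without transitivity, \cite[Theorem A]{HLT} gives a subset of the generic $V_T(x)$. We also refer to Pinheiro \cite{Pin} for Baire ergodic maps and to \cite{CCS} for maps with shadowing. These works do not decide which sets occur as generic limit sets.

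In this paper we give the exact form of Theorem~\ref{thm:CCSV} (Theorem~\ref{thm:exact}), decide when its generic set can be chosen independently of the observable (Theorem~\ref{thm:uniform}), and show that connectedness is the only topological restriction on the generic limit set of a minimal map (Theorem~\ref{thm:realization}). The first result is a short category argument of a classical kind. The third is the main contribution.

\subsection{Weak sensitivity and the generic limit set}

Let $(Z,d)$ be a compact metric space and let $\varphi_n\colon Y\to Z$ be continuous. For $y\in Y$ set
$$K_\Phi(y)=\bigcap_{U}\ \bigcap_{N\in\N}\ \overline{\bigcup_{n\geqslant N}\varphi_n(U)},$$
where $U$ runs over the open neighborhoods of $y$. This compact set contains $W_\Phi(y)$. It records the values seen near $y$ at large finite times, so one can compute it without knowing the limit set of any point. For Birkhoff averages we denote it by $K_\varphi(y)$.

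\begin{definition}\label{def:weak}
An open set $U\subset Y$ is \emph{$(\Phi,\vep)$-sensitive} if, for every non-empty open $V\subset U$ and every $N\in\N$, there are $a,b\in V$ and $n,m\geqslant N$ with $d(\varphi_n(a),\varphi_m(b))\geqslant\vep$. The space $Y$ is \emph{weakly $\Phi$-sensitive} if the open sets which are $(\Phi,\vep)$-sensitive for some $\vep>0$ have dense union.
\end{definition}

As usual, $T$ is \emph{transitive} if, for all non-empty open sets $U$ and $V$, there is $n\geqslant1$ with $U\cap T^{-n}V\neq\emptyset$.

\begin{maintheorem}\label{thm:exact}
Let $Y$ be a Baire space, $Z$ a compact metric space and $\Phi$ a sequence of continuous maps from $Y$ to $Z$.
\begin{itemize}
\item[$(i)$] $W_\Phi(y)=K_\Phi(y)$ for a Baire generic $y\in Y$.
\item[$(ii)$] $\cI(\Phi)$ is Baire generic if and only if $Y$ is weakly $\Phi$-sensitive. A generic point of a $(\Phi,\vep)$-sensitive open set satisfies $\diam W_\Phi(y)\geqslant\vep$.
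\item[$(iii)$] Suppose that $T\colon Y\to Y$ is continuous and transitive, and that $\sup_y d(\varphi_n(Ty),\varphi_n(y))\to0$. Put $K_\Phi^*=\bigcap_{y\in Y}K_\Phi(y)$. Then $K_\Phi(y)=K^*_\Phi$ for a Baire generic $y$, and for every $y$ with dense orbit. So $\cI(\Phi)$ is meagre if $K^*_\Phi$ is a singleton and Baire generic otherwise.
\end{itemize}
\end{maintheorem}

If $Y$ is $\Phi$-sensitive with constant $\vep$, then $Y$ itself is $(\Phi,\vep)$-sensitive. Hence Theorem~\ref{thm:CCSV} is the case where $Z$ is an interval, after finitely many terms of $\Phi$ are discarded. The lower bound for the generic oscillation also improves, from $\vep/3$ in \cite{CCSV} to $\vep$.

\begin{remark}
Unbounded observables are covered by taking $Z=[-\infty,+\infty]$. The proof works unchanged for a continuous parameter $t\to+\infty$. The mechanism behind item $(i)$ is that of Baire's theorem on pointwise limits and of Fort's theorem on semicontinuous maps \cite{Fort}. It is used for transitive maps in \cite{Win,HLT} and, in spaces of maps, by Talebi \cite{Tal}.
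\end{remark}

\subsection{One generic set for all observables}

Let $Y$ be a separable Baire metric space and $T\colon Y\to Y$ a continuous map. Denote by $C^b(Y,\R)$ the space of bounded continuous functions with the supremum norm, and set
\begin{align*}
\mathcal R(Y,T)&=\{\varphi\in C^b(Y,\R)\colon \cI(T,\varphi)\text{ is Baire generic}\},\\
\mathcal M(Y,T)&=\{y\in Y\colon W_\varphi(y)=K_\varphi(y)\text{ for every }\varphi\in C^b(Y,\R)\}.
\end{align*}
A point of $\mathcal M(Y,T)$ oscillates as much as possible for all observables at once. If $Y$ is not compact, then $C^b(Y,\R)$ is not separable, and one cannot just intersect countably many generic sets. We say that $y$ \emph{loses mass} if some subsequence of $(E_n(y))_n$ has no further subsequence converging weakly to a Borel probability measure on $Y$. For a Polish space this means that $(E_n(y))_n$ is not tight.

\begin{maintheorem}\label{thm:uniform}
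Let $T$ be a continuous map of a separable Baire metric space $Y$.
\begin{itemize}
\item[$(i)$] Outside a meagre set, every point which does not lose mass belongs to $\mathcal M(Y,T)$.
\item[$(ii)$] If $T$ is transitive, then either a generic point does not lose mass and $\mathcal M(Y,T)$ is Baire generic, or a generic point loses mass and $\mathcal M(Y,T)$ is empty.
\item[$(iii)$] If $T$ is transitive, then either $\mathcal R(Y,T)$ is open and dense in $C^b(Y,\R)$, or there is an invariant Borel probability measure $\mu$ such that $E_n(y)\to\mu$ weakly for every $y$ with dense orbit.
\end{itemize}
\end{maintheorem}

For compact $Y$ no mass can be lost, and items $(ii)$ and $(iii)$ reduce to \cite[Theorem B]{HLT}. The second alternative of $(ii)$ holds, for instance, for the full shift on countably many symbols (Example~\ref{ex:countable}). In the non-compact case, the analogue of $(iii)$ in \cite{CCSV} yields only a finitely additive set function.

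\subsection{The possible limit sets}

For a continuous map $T\colon X\to X$ and $\varphi\in C(X,\R^d)$, let $\cK(T)$ be the set of all limits of sequences $E_{n_k}(x_k)$ with $x_k\in X$ and $n_k\to\infty$, and define
$$\rho(T,\varphi)=\Big\{\int\varphi\,d\mu\colon\mu\in\cK(T)\Big\},\qquad \Rot(\varphi)=\Big\{\int\varphi\,d\mu\colon\mu\text{ is $T$-invariant}\Big\}.$$
Thus $\rho(T,\varphi)$ is the set of limits of Birkhoff averages over long orbit segments, that is, the rotation set in the sense of Misiurewicz and Ziemian \cite{MZ89}. If $T$ is minimal, Theorem~\ref{thm:exact} implies that $V_T(x)=\cK(T)$ and $W_\varphi(x)=\rho(T,\varphi)$ for a generic $x$ (Proposition~\ref{prop:minimal}). The next theorem prescribes both sets at the same time, the first up to homeomorphism and the second exactly.

\begin{maintheorem}\label{thm:realization}
Let $(\Sigma,\sigma)$ be a transitive two-sided subshift of finite type and $\varphi\in C(\Sigma,\R^d)$, with $d\geqslant1$. Let $C$ be a continuum and $g\colon C\to\intt\Rot(\varphi)$ a continuous map. Then there are a minimal subshift $M\subset\Sigma$ and a homeomorphism $v\mapsto\mu_v$ from $C$ onto the set of ergodic measures of $M$ such that
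$$\cK(\sigma|_M)=\{\mu_v\colon v\in C\}\qquad\text{and}\qquad\int\varphi\,d\mu_v=g(v)\quad\forall\,v\in C.$$
In particular, a Baire generic $x\in M$ satisfies $V_\sigma(x)=\{\mu_v\colon v\in C\}$ and $W_\varphi(x)=g(C)$.
\end{maintheorem}

Under the specification property, Sigmund \cite{Sig} realized each continuum of invariant measures as $V_T(x)$ for \emph{some} point $x$. Theorem~\ref{thm:realization} has to control all orbit segments of $M$, although each long segment must return to every part of $M$. Downarowicz \cite{Down} realized every metrizable Choquet simplex as the simplex of invariant measures of a minimal subshift, but the simplex does not determine $\cK(T)$. The closest results are due to Passeggi \cite{Pas} and to J\"ager, Passeggi and \v{S}timac \cite{JPS}. They built minimal sets whose rotation set is a segment, separates the plane, or has interior.

These examples were motivated by torus dynamics. Let $f$ be a homeomorphism of $\mathbb T^2$ homotopic to the identity and $F\colon\R^2\to\R^2$ a lift. For a compact invariant set $\Lambda$, let $\rho_\Lambda(F)$ be the set of limits of $(F^{n_k}(z_k)-z_k)/n_k$, where $n_k\to\infty$ and each $z_k$ projects into $\Lambda$. Write $\rho(F)=\rho_{\mathbb T^2}(F)$. The first assertion below is \cite[Conjecture 1.3]{JPS}, which to our knowledge has remained open.

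\begin{maincorollary}\label{cor:torus}
For every continuum $C\subset\intt\rho(F)$ there is a minimal set $\Lambda$ of $f$ with $\rho_\Lambda(F)=C$. For a Baire generic point of $\Lambda$, with lift $z$, the set of accumulation points of $(F^n(z)-z)/n$ is exactly $C$.
\end{maincorollary}

The case where $C$ is a point is a theorem of Misiurewicz and Ziemian \cite{MZ91}.

Section~\ref{se:compact} collects the consequences for minimal maps. The three theorems are proved in Sections~\ref{se:A}--\ref{se:C}, and the statements of Section~\ref{se:compact} in Section~\ref{se:minimal}. The examples of Section~\ref{se:examples} show the role of the hypotheses, and one of them answers a question from \cite{CCSV}. Section~\ref{se:applications} treats hyperbolic sets and proves Corollary~\ref{cor:torus}.

\section{Generic limit sets for minimal maps on compact metric spaces}\label{se:compact}

Given a compact metric space $X$, fix a dense sequence $(f_i)_{i\geqslant1}$ in the unit ball of $C(X,\R)$. For a signed measure $\nu$ put
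\begin{equation}\label{eq:norm}
\|\nu\|=\sum_{i\geqslant1}2^{-i}\,\Big|\int f_i\,d\nu\Big|.
\end{equation}
This norm induces the weak$^*$ topology on the compact set $\cP(X)$ of Borel probability measures, and it is at most $1$ on $\cP(X)$. Note that $\|E_n(T^jx)-E_n(x)\|\leqslant2j/n$.

\begin{proposition}\label{prop:minimal}
Let $T\colon X\to X$ be continuous and minimal. Then $\cK(T)$ is a continuum containing every ergodic measure. A Baire generic $x\in X$ satisfies $V_T(x)=\cK(T)$, and $W_\varphi(x)=\rho(T,\varphi)$ for all $\varphi\in C(X,\R^d)$.
\end{proposition}

Combined with Theorem~\ref{thm:realization}, this gives a classification.

\begin{corollary}\label{cor:classification}
$(a)$ A subset of $\R^d$ is the generic limit set of the Birkhoff averages of a continuous observable over a minimal map if and only if it is a continuum.

$(b)$ A metric space is homeomorphic to the generic set $V_T(x)$ of a minimal map if and only if it is a continuum.

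In both cases the map can be taken to be a subshift in which, for every point $x$, all the measures in $V_T(x)$ are ergodic.
\end{corollary}

\begin{remark}
In the usual constructions of irregular points, the empirical measures travel along segments joining ergodic measures. In the subshifts of Corollary~\ref{cor:classification} they accumulate on no non-trivial convex combination of invariant measures. By Proposition~\ref{prop:minimal}, the generic set $V_T(x)$ is then as small as minimality allows.
\end{remark}

\section{Proof of Theorem~\ref{thm:exact}}\label{se:A}

\noindent$(i)$ Fix a countable basis $\mathcal B$ of $Z$. For $B\in\mathcal B$ and $N\in\N$, the set $G_{B,N}=\bigcup_{n\geqslant N}\varphi_n^{-1}(B)$ is open, so its boundary is nowhere dense. Let $y$ lie outside these countably many boundaries, and let $z\in K_\Phi(y)$. If $z\in B$, then every neighborhood of $y$ meets $G_{B,N}$, and so $y\in G_{B,N}$. This holds for all $N$ and all $B\ni z$. Hence $z\in W_\Phi(y)$.

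\smallskip

For the other two items we need the upper semicontinuity of $K_\Phi$.

\begin{lemma}\label{le:usc}
If $O\subset Z$ is open, then so is $H_O=\{y\in Y\colon K_\Phi(y)\subset O\}$.
\end{lemma}

\begin{proof}
The compact sets whose intersection defines $K_\Phi(y)$ form a downward directed family. If $y\in H_O$, one of them, say $\overline{\bigcup_{n\geqslant N}\varphi_n(U)}$, is therefore contained in $O$. It contains $K_\Phi(y')$ for every $y'\in U$.
\end{proof}

\noindent$(ii)$ Let $y$ belong to a $(\Phi,\vep)$-sensitive open set. Each compact set in the directed family defining $K_\Phi(y)$ contains two points at distance at least $\vep$. By compactness of $Z\times Z$, so does $K_\Phi(y)$. Together with $(i)$, this proves the bound on $\diam W_\Phi(y)$ and shows that weak sensitivity is sufficient.

Conversely, suppose that $\cI(\Phi)$ is Baire generic. The sets $D_k=\{y\colon\diam K_\Phi(y)\geqslant1/k\}$ are closed by Lemma~\ref{le:usc}, and they cover $\cI(\Phi)$. Their boundaries are nowhere dense and $Y$ is a Baire space, so $\bigcup_k\intt D_k$ is dense. By the definition of $K_\Phi$, the set $\intt D_k$ is $(\Phi,\frac1{2k})$-sensitive.

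\smallskip

\noindent$(iii)$ If $U$ is a neighborhood of $Ty$, then $T^{-1}U$ is a neighborhood of $y$. The hypothesis on $\Phi$ thus gives $K_\Phi(y)\subset K_\Phi(Ty)$, and so $T^{-1}H_O\subset H_O$. Consequently, if the open set $H_O$ is non-empty, then it is dense and contains every point with dense orbit.

Let $H$ be the intersection of the non-empty sets $H_O$, where $O$ runs over the finite unions of elements of $\mathcal B$. It is Baire generic and contains all points with dense orbit. For any $y'\in Y$, the compact set $K_\Phi(y')$ is the intersection of the finite unions $O$ which contain it. Therefore $K_\Phi(y)\subset K_\Phi(y')$ for all $y\in H$ and $y'\in Y$, which means that $K_\Phi=K^*_\Phi$ on $H$. The last assertion follows from $(i)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:uniform}}\label{se:B}

Embed $Y$ as a dense subspace of a compact metric space $\hat Y$. We identify a Borel probability measure $\mu$ on $Y$ with the measure $B\mapsto\mu(B\cap Y)$ on $\hat Y$. By the portmanteau theorem, weak convergence in $\cP(Y)$ then coincides with convergence in $\cP(\hat Y)$. By inner regularity, $\nu\in\cP(\hat Y)$ belongs to $\cP(Y)$ if and only if it vanishes on every compact subset of $\hat Y\setminus Y$.

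Apply Theorem~\ref{thm:exact} to the maps $E_n\colon Y\to\cP(\hat Y)$, and denote the resulting sets by $\hat W(y)$ and $\hat K(y)$. A point $y$ loses mass if and only if $\hat W(y)\not\subset\cP(Y)$.

\smallskip

\noindent$(i)$ A generic $y$ satisfies $\hat W(y)=\hat K(y)$. Suppose that such a point does not lose mass, and take $\varphi\in C^b(Y,\R)$ and $t\in K_\varphi(y)$. There are $y_k\to y$ and $n_k\to\infty$ with $\int\varphi\,dE_{n_k}(y_k)\to t$. Along a subsequence, $E_{n_k}(y_k)$ converges to some $\mu\in\hat K(y)=\hat W(y)\subset\cP(Y)$. Then $t=\int\varphi\,d\mu$. Since $\mu$ is also a weak limit of empirical measures of $y$, we get $t\in W_\varphi(y)$.

\smallskip

\noindent$(ii)$ By Theorem~\ref{thm:exact}, there is a compact set $\hat K^*$ with $\hat W(y)=\hat K^*$ for a generic $y$. If $\hat K^*\subset\cP(Y)$, then item $(i)$ gives the first alternative. Otherwise a generic point loses mass, and the next lemma shows that $\mathcal M(Y,T)$ is empty, because $K^*_\varphi\subset K_\varphi(x)$.

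\begin{lemma}\label{le:escape}
Suppose that $T$ is transitive and $\hat K^*\not\subset\cP(Y)$. There is $c>0$ such that, for every $x\in Y$, some continuous $\varphi\colon Y\to[0,1]$ satisfies $W_\varphi(x)\subset[0,c/2]$ and $K^*_\varphi\cap[c,1]\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $\mu\in\hat K^*$, a compact set $P\subset\hat Y\setminus Y$ and $c>0$ with $\mu(P)>c$. Observe that $Y$ is infinite.

We claim that each closed set $T^{-j}\{z\}$, with $j\geqslant0$, has empty interior. Suppose that $T^jU=\{z\}$ for a non-empty open set $U$. By transitivity, for each non-empty open $V$ there are arbitrarily large $n$ with $T^nU\cap V\neq\emptyset$. So the orbit of $z$ is dense, and it enters $U$. Then $z$ is periodic and $Y$ is finite, a contradiction.

As $Y$ is separable, a generic point has dense orbit. Given $x$, we can therefore choose a point $y_*$ such that $\mu\in\hat W(y_*)$ and the orbit of $y_*$ is dense and disjoint from that of $x$. This orbit contains no periodic point, since $Y$ is infinite.

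Let $O_k$ be the open $1/k$-neighborhood of $P$ in $\hat Y$. Pick $n_k\geqslant k$ with $E_{n_k}(y_*)(O_k)>c$, and let $S_k=\{T^jy_*\colon 0\leqslant j<n_k\}\cap O_k$. Fix an integer $R_k\geqslant2^{k+1}\,\#S_k/c$. Each $z\in S_k$ has an open neighborhood $U_{k,z}\subset O_k\cap Y$ such that
$$T^ix\notin U_{k,z}\quad(0\leqslant i<R_k)\qquad\text{and}\qquad T^iU_{k,z}\cap U_{k,z}=\emptyset\quad(1\leqslant i<R_k).$$
The $r$-th visit of the orbit of $x$ to $U_{k,z}$ occurs no earlier than time $rR_k$. Hence $E_n(x)(U_{k,z})\leqslant1/R_k$ for all $n$.

Let $\psi_{k,z}\colon Y\to[0,1]$ be continuous, equal to $1$ at $z$ and to $0$ outside $U_{k,z}$, and put $\varphi=\sup_{k,z}\psi_{k,z}$. Every point of $Y$ has a neighborhood which meets only finitely many $O_k$, so $\varphi$ is continuous. For all $n$ and $k$,
$$\int\varphi\,dE_n(x)\leqslant\sum_{i\geqslant1}\frac{\#S_i}{R_i}\leqslant\frac c2\qquad\text{and}\qquad\int\varphi\,dE_{n_k}(y_*)>c.$$
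Finally, $W_\varphi(y_*)\subset K_\varphi(y_*)=K_\varphi^*$, because $y_*$ has dense orbit.
\end{proof}

\noindent$(iii)$ By Theorem~\ref{thm:exact}$(iii)$, the complement of $\mathcal R(Y,T)$ consists of the observables whose averages converge on a Baire generic set. This is a closed linear subspace of $C^b(Y,\R)$. So $\mathcal R(Y,T)$ is either open and dense or empty. Suppose that it is empty.

Then $\hat K^*\subset\cP(Y)$. Indeed, otherwise Lemma~\ref{le:escape}, applied to a point $x$ with dense orbit, would give $\varphi$ such that $K^*_\varphi$ meets both $[0,c/2]$ and $[c,1]$. Moreover, an observable separating two measures of $\hat K^*$ would be irregular at a generic point. Hence $\hat K^*=\{\mu\}$ with $\mu\in\cP(Y)$. Every $y$ with dense orbit satisfies $\hat W(y)\subset\hat K(y)=\{\mu\}$, that is, $E_n(y)\to\mu$. As $T$ is continuous, $\mu$ is invariant. \hfill$\square$

\section{Proof of Theorem~\ref{thm:realization}}\label{se:C}

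We build $M$ by repeated concatenation of words, as is customary for minimal subshifts. Nested blocks of very different lengths also appear in \cite{JPS}. Here the words of each level are indexed by an open cover of $C$, and a partition of unity keeps the integrals of $\varphi$ exactly equal to $g$. To obtain minimality, each new word makes a tour through all the old ones. The tour follows a chain in $C$ and halves the number of repetitions at each step, so that every window is dominated by words with nearly the same statistics.

\subsection{Loops and schemes}

Up to conjugacy, $\Sigma$ is the space of bi-infinite paths in a finite strongly connected directed graph. Fix a vertex. A \emph{loop} is a path $w$, of length $|w|\geqslant1$, which starts and ends at this vertex. Loops can be concatenated freely. Let $w^\infty\in\Sigma$ be the associated periodic point, and put
$$e(w)=E_{|w|}(w^\infty),\qquad a(w)=\int\varphi\,de(w).$$
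Since the functions $f_i$ in \eqref{eq:norm} are uniformly continuous, there is a sequence $\eta_n\to0$ such that
\begin{equation}\label{eq:eta}
\|E_{|w|}(x)-e(w)\|\leqslant\eta_{|w|}\qquad\text{whenever }x_0\cdots x_{|w|-1}=w.
\end{equation}
As $e(w^n)=e(w)$, we deduce the following.
\begin{itemize}
\item[$(*)$] Let $\omega$ be the concatenation of powers $w_1^{n_1},\dots,w_r^{n_r}$ of fixed loops and of a loop of bounded length. If $|\omega|\to\infty$ and $n_i|w_i|/|\omega|\to q_i>0$ for each $i$, then $e(\omega)\to\sum_iq_i\,e(w_i)$.
\end{itemize}
Closing up a long typical orbit segment with paths of bounded length shows that each ergodic measure is a limit of measures $e(w)$. By $(*)$ and the Krein--Milman theorem, the measures $e(w)$ are dense among the invariant ones.

\begin{definition}
A \emph{scheme} $(\cL,p)$ consists of a finite set $\cL$ of loops of a common length and a continuous partition of unity $(p_w)_{w\in\cL}$ on $C$, with no $p_w$ identically zero, subject to two conditions. For every $v\in C$, writing $\cL(v)=\{w\in\cL\colon p_w(v)>0\}$, we require that
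\begin{itemize}
\item[(S1)] $\sum_wp_w(v)\,a(w)=g(v)$;
\item[(S2)] the vectors $a(w)$, with $w\in\cL(v)$, affinely span $\R^d$.
\end{itemize}
The \emph{map} of the scheme is $m(v)=\sum_wp_w(v)\,e(w)$. Its \emph{mesh} is the supremum of $\|e(w)-m(v)\|$ over $v\in C$ and $w\in\cL(v)$.
\end{definition}

The map $m$ is continuous, it satisfies $\int\varphi\,dm(v)=g(v)$, and the mesh is at most $2$.

\begin{lemma}\label{le:start}
There exists a scheme.
\end{lemma}

\begin{proof}
The compact set $g(C)$ lies in the interior of the convex set $\Rot(\varphi)$, in which the vectors $a(w)$ are dense. So there is a finite set $\cL$ of loops such that $g(C)$ lies in the interior of the convex hull of $a(\cL)$. Passing to powers, we may assume that these loops have equal lengths. For each $u\in C$, the vector $g(u)$ is a convex combination of the $a(w)$ with all weights positive. An affine right inverse of $q\mapsto\sum_wq_wa(w)$ extends these weights to a continuous positive solution of (S1) near $u$. Gluing such local solutions with a partition of unity gives a scheme with $\cL(v)=\cL$ for all $v$.
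\end{proof}

\subsection{Refining a scheme}

Let $\omega$ be a concatenation of loops of $\cL$. Its \emph{positions} are the integers $0\leqslant j<|\omega|$. For each position $j$ we set $\tau(j)=e(w)$, where $w\in\cL$ is the factor that covers $j$.

\begin{lemma}\label{le:refine}
Let $(\cL,p)$ be a scheme with map $m$ and mesh at most $\delta$, and let $0<\delta'\leqslant\delta$. There is a scheme $(\cL',p')$, with map $m'$, mesh at most $\delta'$ and loops as long as we wish, such that:
\begin{itemize}
\item[$(a)$] $\|m'(v)-m(v)\|\leqslant\delta'/2$ for all $v\in C$;
\item[$(b)$] $m'(v)\neq m'(v')$ whenever $d(v,v')\geqslant\delta'$;
\item[$(c)$] each $\omega\in\cL'$ is a concatenation of loops of $\cL$ in which all of them appear;
\item[$(d)$] for each $\omega\in\cL'$ and each interval $J$ of its positions, there is $w\in\cL$ with
$$\sum_{j\in J}\|\tau(j)-e(w)\|\leqslant14\,\delta\,|J|;$$
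\item[$(e)$] if $J$ contains the first or the last position of $\omega$, then $\sum_{j\in J}\|\tau(j)-e(\omega)\|\leqslant14\,\delta\,|J|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\vep=\delta'/4$, and let $\ell$ be the length of the loops of $\cL$.

\smallskip\noindent\emph{Step 1: target measures.} Fix $u\in C$. By (S2), the affine map $q\mapsto\sum_wq_wa(w)$, defined on $\{q\in\R^{\cL(u)}\colon\sum_wq_w=1\}$, is onto $\R^d$, hence open. It sends $p(u)$, whose entries are positive, to $g(u)$. So there are positive probability vectors $q^{u,0},\dots,q^{u,d}$ on $\cL(u)$ such that the measures $\nu^{u,i}=\sum_wq^{u,i}_w\,e(w)$ satisfy $\|\nu^{u,i}-m(u)\|<\vep$, and the vectors $\int\varphi\,d\nu^{u,i}$ are the vertices of a $d$-simplex with $g(u)$ in its interior.

Choose an open neighborhood $U_u$ of $u$, of diameter less than $\vep$, such that $g(\overline{U_u})$ lies in the interior of this simplex and $\|m(v)-m(u)\|<\vep$ for all $v\in U_u$. By compactness there are a finite set $S\subset C$ and a partition of unity $(\theta_u)_{u\in S}$ with $\emptyset\neq\{\theta_u>0\}\subset U_u$.

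The conditions imposed on the measures $\nu^{u,i}$, with $u\in S$, persist under small perturbations. By (S2), the measures $e(w)$ with $w\in\cL(u)$ are not all equal. So, after perturbing the vectors $q^{u,i}$, we may assume that the $\nu^{u,i}$ are pairwise distinct.

\smallskip\noindent\emph{Step 2: the new loops.} Call $w,w'\in\cL$ adjacent if both belong to some $\cL(v)$. In that case $\|e(w)-e(w')\|\leqslant2\delta$. The non-empty open sets $\{p_w>0\}$ cover the connected space $C$, so the adjacency graph is connected. Given $u\in S$, choose a walk $w_0,w_1,\dots,w_s$ in this graph which starts at some $w_0\in\cL(u)$ and visits all of $\cL$. For $0\leqslant i\leqslant d$ define
\begin{equation}\label{eq:tour}
\omega^{u,i}=\Big(\prod_{w\in\cL(u)}w^{n_w}\Big)\ w_1^{2^{s-1}}\,w_2^{2^{s-2}}\cdots\,w_{s-1}^{2}\ w_s\ w_{s-1}^{2}\cdots\,w_2^{2^{s-2}}\,w_1^{2^{s-1}}\ w_0.
\end{equation}
The exponents $n_w\geqslant1$ are chosen so that $\omega^{u,i}$ has exactly $L$ factors from $\cL$, with the same $L$ for all $(u,i)$, and so that $n_w/L\to q^{u,i}_w$ as $L\to\infty$. By $(*)$ we have $e(\omega^{u,i})\to\nu^{u,i}$. Hence, for all large $L$:
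\begin{itemize}
\item the measures $e(\omega^{u,i})$ are pairwise distinct;
\item $\|e(\omega^{u,i})-m(u)\|<\vep$;
\item $a(\omega^{u,0}),\dots,a(\omega^{u,d})$ span a $d$-simplex with $g(\overline{U_u})$ in its interior.
\end{itemize}
Let $\cL'$ be the set of these loops. Property $(c)$ holds by construction.

\smallskip\noindent\emph{Step 3: the new weights.} Let $\beta_{u,0}(v),\dots,\beta_{u,d}(v)$ be the barycentric coordinates of $g(v)$ with respect to the last simplex. They are continuous on $C$ and positive on $U_u$. Put
$$p'_{\omega^{u,i}}(v)=\theta_u(v)\,\beta_{u,i}(v).$$
This is a partition of unity satisfying (S1) and (S2), and none of its members vanishes identically. If $\omega^{u,i}\in\cL'(v)$, then $v\in U_u$, and so $\|e(\omega^{u,i})-m(v)\|<2\vep$. Averaging gives $\|m'(v)-m(v)\|<2\vep$. This proves $(a)$, and shows that the new mesh is at most $4\vep=\delta'$.

Distinct periodic measures are mutually singular. Thus $m'(v)=m'(v')$ implies $p'(v)=p'(v')$. Then $v$ and $v'$ lie in a common set $U_u$, so $d(v,v')<\vep$. This proves $(b)$.

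\smallskip\noindent\emph{Step 4: windows.} Let $\omega=\omega^{u,i}$. Define the \emph{depth} $h(j)$ of a position $j$ to be $0$ in the initial product and in the final factor $w_0$ of \eqref{eq:tour}, and to be $t$ in the displayed powers of $w_t$, for $1\leqslant t\leqslant s$. The depth changes by at most $1$ between consecutive positions. The positions of depth $t\geqslant1$ form at most two runs, each of length $2^{s-t}\ell$.

Let $t$ be the least depth on $J$. We claim that
\begin{equation}\label{eq:depth}
\sum_{j\in J}(h(j)-t)\leqslant5\,|J|.
\end{equation}
This is clear if $h\leqslant t+1$ on $J$. Otherwise $J$ contains a whole run of depth $t+1$, so $|J|\geqslant2^{s-t-1}\ell$, and
$$\sum_{j\in J}(h(j)-t)\leqslant|J|+\sum_{r\geqslant1}r\cdot2\cdot2^{s-t-1-r}\ell=|J|+4\cdot2^{s-t-1}\ell\leqslant5\,|J|.$$

Consecutive elements of the walk are adjacent, and every factor of depth $0$ is adjacent to $w_0$. Therefore $\|\tau(j)-e(w_t)\|\leqslant2\delta\,(h(j)-t+1)$ for $j\in J$, and \eqref{eq:depth} gives
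$$\sum_{j\in J}\|\tau(j)-e(w_t)\|\leqslant12\,\delta\,|J|.$$
This proves $(d)$. If $J$ contains the first or the last position, then $t=0$. Since
$$\|e(w_0)-e(\omega)\|\leqslant\|e(w_0)-m(u)\|+\|m(u)-e(\omega)\|\leqslant\delta+\vep\leqslant2\delta,$$
we obtain $(e)$.
\end{proof}

\subsection{The measures and the subshift}

Start with the scheme $(\cL_0,p^0)$ of Lemma~\ref{le:start} and $\delta_0=2$. Apply Lemma~\ref{le:refine} repeatedly, with $\delta=\delta_k$ and $\delta'=\delta_{k+1}$. We get schemes $(\cL_k,p^k)$ with maps $m_k$, meshes at most $\delta_k$ and lengths $\ell_k\to\infty$. For $k\geqslant1$ we take $\ell_k$ so large that $\eta_{\ell_k}\leqslant\delta_k$. The number
$$s_k=\inf\{\|m_k(v)-m_k(v')\|\colon d(v,v')\geqslant\delta_k\}\in(0,+\infty]\qquad(k\geqslant1)$$
is positive by $(b)$ and compactness. We choose $\delta_1=1$ and $\delta_{k+1}\leqslant\min\{\delta_k/2,\,s_k/3\}$ for $k\geqslant1$.

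By $(a)$, the maps $m_k$ converge uniformly to a continuous map $v\mapsto\mu_v$, with $\|\mu_v-m_k(v)\|\leqslant\delta_{k+1}$. Each $\mu_v$ is an invariant probability measure with $\int\varphi\,d\mu_v=g(v)$, and
\begin{equation}\label{eq:close}
\|e(w)-\mu_v\|\leqslant2\delta_k\qquad\forall\,w\in\cL_k(v).
\end{equation}
If $v\neq v'$, choose $k\geqslant 1$ with $\delta_k\leqslant d(v,v')$. Then $\|\mu_v-\mu_{v'}\|\geqslant s_k-2\delta_{k+1}>0$, as in the classical proofs of embedding theorems by successive approximation. So $v\mapsto\mu_v$ is a homeomorphism onto its image, which we denote by $\Gamma$.

Let $M$ be the set of $x\in\Sigma$ such that each finite subword of $x$ occurs in some loop of $\bigcup_k\cL_k$. This set is closed and invariant, and it is non-empty by compactness, since $\ell_k\to\infty$. By $(c)$, a word occurring in a loop of $\cL_k$ occurs in every loop of $\cL_N$, for all $N>k$. A subword of length $2\ell_{k+1}$ of a point of $M$ thus contains a whole loop of $\cL_{k+1}$, and with it every loop of $\cL_k$. Hence $M$ is minimal, and every loop of every $\cL_k$ occurs in $M$.

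For $i\leqslant N$, a loop $\omega\in\cL_N$ splits into consecutive loops of $\cL_i$, which we call its \emph{$i$-blocks}. Let $\tau_i(j)=e(w)$, where $w$ is the $i$-block covering the position $j$. Suppose that $x_0\cdots x_{n-1}$ is the subword of $\omega$ on an interval $J$, and let $1\leqslant k\leqslant N$. At most $2\ell_k$ positions of $J$ lie in $k$-blocks that are not contained in $J$. Applying \eqref{eq:eta} to the other $k$-blocks, we find
\begin{equation}\label{eq:blocks}
\Big\|E_n(x)-\frac1n\sum_{j\in J}\tau_k(j)\Big\|\leqslant\delta_k+\frac{4\ell_k}n.
\end{equation}

\begin{lemma}\label{le:K}
$\cK(\sigma|_M)=\Gamma$.
\end{lemma}

\begin{proof}
Fix $k\geqslant1$, $n>\ell_k$ and $x\in M$. The word $x_0\cdots x_{n-1}$ occupies an interval $J$ in some $\omega\in\cL_N$ with $N>k$. Let $r$ be the least integer such that $J$ lies in a single $r$-block. Then $k<r\leqslant N$.

For $k\leqslant i\leqslant r-2$, the interval $J$ is not contained in an $(i+1)$-block. So, whenever $J$ meets an $(i+1)$-block, it contains the first or the last position of that block. Summing $(e)$ over these blocks gives
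$$\sum_{j\in J}\|\tau_i(j)-\tau_{i+1}(j)\|\leqslant14\,\delta_i\,n.$$
By $(d)$, applied to the $r$-block containing $J$, there is $w\in\cL_{r-1}$ with $\sum_{j\in J}\|\tau_{r-1}(j)-e(w)\|\leqslant14\,\delta_{r-1}\,n$. Since $\sum_{i\geqslant k}\delta_i\leqslant2\delta_k$, these inequalities add up to
$$\sum_{j\in J}\|\tau_k(j)-e(w)\|\leqslant28\,\delta_k\,n.$$
Take $v\in C$ with $w\in\cL_{r-1}(v)$. From \eqref{eq:close} and \eqref{eq:blocks} we conclude that
$$\|E_n(x)-\mu_v\|\leqslant31\,\delta_k+\frac{4\ell_k}n.$$
The bound does not depend on $x$, the index $k$ is arbitrary and $\Gamma$ is compact. Hence $\cK(\sigma|_M)\subset\Gamma$.

Conversely, given $v\in C$, choose $\omega_N\in\cL_N(v)$ and a point $x^N\in M$ whose first $\ell_N$ non-negative coordinates spell $\omega_N$. By \eqref{eq:eta} and \eqref{eq:close},
\begin{equation}\label{eq:limit}
\|E_{\ell_N}(x^N)-\mu_v\|\leqslant3\,\delta_N\qquad\forall\,N\geqslant1.
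\end{equation}
So $\mu_v\in\cK(\sigma|_M)$. In particular, $\mu_v$ is supported on $M$.
\end{proof}

\begin{lemma}\label{le:ergodic}
$\Gamma$ is the set of ergodic measures of $M$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, every ergodic measure of $M$ belongs to $\cK(\sigma|_M)=\Gamma$. Now fix $v\in C$, and let $\omega_N$ and $x^N$ be as in \eqref{eq:limit}. For $1\leqslant k<N$, apply $(e)$ to all the whole $(i+1)$-blocks of $\omega_N$, for $k\leqslant i<N$. Together with \eqref{eq:close}, this gives
$$\frac1{\ell_N}\sum_{j=0}^{\ell_N-1}\|\tau_k(j)-\mu_v\|\leqslant28\,\delta_k+2\,\delta_N.$$
The function $\Delta_n(x)=\|E_n(x)-\mu_v\|$ is continuous and bounded by $2$. For $0\leqslant t\leqslant\ell_N-n$, inequality \eqref{eq:blocks} yields
$$\Delta_n(\sigma^tx^N)\leqslant\delta_k+\frac{4\ell_k}n+\frac1n\sum_{j=t}^{t+n-1}\|\tau_k(j)-\mu_v\|.$$
When we sum over $t$, each $j$ is counted at most $n$ times. Therefore
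$$\int\Delta_n\,dE_{\ell_N}(x^N)\leqslant29\,\delta_k+2\,\delta_N+\frac{4\ell_k}n+\frac{2n}{\ell_N}.$$
Letting $N\to\infty$ and using \eqref{eq:limit}, we get $\int\Delta_n\,d\mu_v\leqslant29\,\delta_k+4\ell_k/n$. As $k$ is arbitrary, $\int\Delta_n\,d\mu_v\to0$. So the Birkhoff averages of each $f_i$ converge in $L^1(\mu_v)$ to a constant. The $f_i$ span a dense subspace of $L^1(\mu_v)$, and hence $\mu_v$ is ergodic.
\end{proof}

Lemmas~\ref{le:K} and \ref{le:ergodic} prove the main assertion of Theorem~\ref{thm:realization}. The statement about generic points follows from Proposition~\ref{prop:minimal}, whose proof uses only Theorem~\ref{thm:exact}. \hfill$\square$

\section{Proofs of Proposition~\ref{prop:minimal} and Corollary~\ref{cor:classification}}\label{se:minimal}

Let $T\colon X\to X$ be minimal and $\Phi=(E_n)_n$. Clearly $K_\Phi(x)\subset\cK(T)$ for every $x$. Given a non-empty open set $U$, there is $N$ such that $X=\bigcup_{j=0}^NT^{-j}U$. So every measure $E_n(x')$ is within $2N/n$ of the set $E_n(U)$. Hence $K_\Phi(x)=\cK(T)$ for all $x\in X$.

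By Theorem~\ref{thm:exact}, a generic $x$ satisfies $V_T(x)=\cK(T)$, and integrating $\varphi$ gives $W_\varphi(x)=\rho(T,\varphi)$. Each set $V_T(x)$ is a continuum \cite[Proposition 3.8]{DGS}, and ergodic measures belong to $\cK(T)$ by Birkhoff's theorem. This proves the proposition, and with it the necessity in both parts of the corollary.

Given a continuum $C\subset\R^d$, choose a simplex with vertices $z_0,\dots,z_d$ which contains $C$ in its interior. On the full shift on $\{0,\dots,d\}$, the observable $\varphi(x)=z_{x_0}$ has this simplex as $\Rot(\varphi)$. Theorem~\ref{thm:realization}, with $g$ the inclusion, gives $(a)$. For $(b)$, apply it to the full shift on $\{0,1\}$, with $\varphi(x)=x_0$ and $g\equiv1/2$. In both cases $V_\sigma(x)\subset\cK(\sigma|_M)$ consists of ergodic measures for every $x\in M$. \hfill$\square$

\section{Examples}\label{se:examples}

In this section, one-sided sequences are indexed from $0$. We begin with a system to which Theorem~\ref{thm:exact} applies and Theorem~\ref{thm:CCSV} does not.

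\begin{example}\label{ex:weak}
On $Y=\{0,1\}^{\N}\times[0,1]$ consider $T(x,t)=(\sigma x,t)$ and $\varphi(x,t)=t\,x_0$. Any finite word can be followed by a sequence with any given frequency of ones, so $K_\varphi(x,t)=[0,t]$. Thus a generic point has limit set $[0,t]$ and is irregular. However, $W_\varphi\subset[0,\vep]$ on the open set $\{t<\vep\}$. So $Y$ is not sensitive in the sense of \cite{CCSV} for any $\vep>0$.
\end{example}

It is asked in \cite[Section 1.4]{CCSV} whether a map with a dense orbit can have a non-empty meagre irregular set. The next example shows that it can, and that this set may even be dense. So weak sensitivity cannot be replaced by the density of $\cI(\Phi)$ in Theorem~\ref{thm:exact}.

\begin{example}\label{ex:meagre}
Let $T$ be the shift on the compact convex set
$$X=\Big\{x\in[0,1]^{\N}\colon\ \frac1n\sum_{j=i}^{i+n-1}x_j\leqslant2x_i\quad\forall\,i\geqslant0,\ n\geqslant1\Big\},$$
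and let $\varphi(x)=x_0$. Since $X$ contains the constant sequences, its elements with positive entries are dense. Call their finite initial segments \emph{words}. Each non-empty open set contains all points of $X$ that begin with some word. If $u$ is a word and $y\in X$ satisfies $y_0\leqslant\min u$, then $uy\in X$. In particular, $u0^\infty\in X$.

Let $y\in X$ be summable, with $y_0=c>0$. For large $L$, the sequence $c^Ly$, obtained by putting $L$ copies of $c$ in front of $y$, lies in $X$ and has all its initial averages at most $4c/3$. So we may put one more entry, equal to $2c/3$, in front of it and remain in $X$. Iterating this from $y=u'0^\infty$, for a word $u'$, we get preimages of $u'0^\infty$ with arbitrarily small first entry. These can be appended to any word $u$. Hence $T$ is transitive.

A point with dense orbit has $\inf_ix_i=0$, so its Birkhoff averages tend to $0$. Thus $\cI(T,\varphi)$ is meagre. On the other hand, if $u$ is a word and $b=\min u$, then $uy\in X$ for every $y\in[b/2,b]^{\N}$. Choosing $y$ with divergent averages shows that $\cI(T,\varphi)$ is dense.
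\end{example}

The last two examples concern Theorems~\ref{thm:uniform} and \ref{thm:realization}.

\begin{example}\label{ex:countable}
Let $T$ be the shift on $Y=\N^{\N}$, and take $\hat Y=(\N\cup\{\infty\})^{\N}$. Every cylinder contains a preimage of each fixed point $(s,s,\dots)$. So the compact set $\hat K^*$ contains the Dirac measures at these points, and therefore also their limit, the Dirac measure at $(\infty,\infty,\dots)$. Hence a generic point loses mass. For each bounded continuous $\varphi$, a generic point satisfies $W_\varphi(y)=K_\varphi(y)$, but by Theorem~\ref{thm:uniform} no point does so for all $\varphi$.
\end{example}

\begin{example}
In Theorem~\ref{thm:realization} the interior cannot be omitted. On $\{0,1\}^{\mathbb Z}$, the observable $\varphi(x)=x_0$ has $\Rot(\varphi)=[0,1]$. A minimal set $M$ with $0\in\rho(\sigma|_M,\varphi)$ carries an invariant measure with $\int\varphi\,d\mu=0$, so it is a fixed point. Thus no interval $[0,t]$ with $t>0$ is realized.
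\end{example}

\section{Applications}\label{se:applications}

\noindent\textbf{Application 1}. Suppose that $T\colon X\to X$ is a factor of a transitive subshift of finite type, through a map $\kappa\colon\Sigma\to X$. By the existence of Markov partitions \cite{Bow}, this is the case for every basic set of an Axiom A diffeomorphism.

\begin{corollary}\label{cor:factor}
For every $\varphi\in C(X,\R^d)$ and every continuum $C\subset\intt\Rot(\varphi)$, there is a minimal set $\Lambda\subset X$ with $\rho(T|_\Lambda,\varphi)=C$. A Baire generic $x\in\Lambda$ satisfies $W_\varphi(x)=C$.
\end{corollary}

\begin{proof}
Invariant measures lift through factor maps, so $\Rot(\varphi\circ\kappa)=\Rot(\varphi)$. Let $M$ be given by Theorem~\ref{thm:realization} for $\varphi\circ\kappa$ and the inclusion of $C$. The set $\Lambda=\kappa(M)$ is minimal, and the averages of $\varphi$ over its orbit segments are those of $\varphi\circ\kappa$ over the orbit segments of $M$. Now apply Proposition~\ref{prop:minimal}.
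\end{proof}

\noindent\textbf{Application 2}. We now prove Corollary~\ref{cor:torus}. The reduction to symbolic dynamics is standard; see \cite{LM,MZ91} and the summary in \cite[Section 2.1]{AZ}. Let $\pi\colon\R^2\to\mathbb T^2$ be the projection. The set $\rho(F)$ is convex \cite{MZ89}, and we use four further known results.

\begin{itemize}
\item[(T1)] (Franks \cite{Fra}) Every vector $(a/q,b/q)\in\intt\rho(F)$, with $a,b,q$ integers, $q\geqslant1$ and $\gcd(a,b,q)=1$, is the rotation vector of a periodic orbit of period $q$.
\item[(T2)] (Llibre and MacKay \cite{LM}) Let $Q$ be a finite union of such orbits, whose rotation vectors are pairwise distinct and not collinear. Then $f$ is isotopic relative to $Q$ to a homeomorphism $h$ which is pseudo-Anosov relative to $Q$.
\item[(T3)] (Handel \cite{Han}; Boyland \cite[Theorem 3.2]{Boy}) Let $H$ be the lift of $h$ that agrees with $F$ on $\pi^{-1}(Q)$. There are a compact $f$-invariant set $\Omega$ and a continuous surjection $s\colon\Omega\to\mathbb T^2$ with $s\circ f=h\circ s$. The map $s$ has a lift $\tilde s\colon\pi^{-1}(\Omega)\to\R^2$ such that $\tilde s\circ F=H\circ\tilde s$ and $R=\sup_z|\tilde s(z)-z|<\infty$.
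\item[(T4)] (\cite{FLP}) The map $h$ has a Markov partition, which exhibits it as a factor of a transitive subshift of finite type.
\end{itemize}

Statement (T2) is often quoted for three orbits, so we recall why the number of orbits is irrelevant. If the Nielsen--Thurston representative of $f$ relative to $Q$ had finite order, all the rotation vectors would be equal. A reducing curve that is essential in $\mathbb T^2$ would place them on a line. A reducing curve bounding a disc would enclose two points of $Q$. These would have the same rotation vector and hence lie in one orbit, of period $q$ say. The disc would then have period less than $q$, which would give that rotation vector a smaller denominator.

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Since $C$ is a compact subset of the open convex set $\intt\rho(F)$, there are distinct rational vectors $\rho_1,\dots,\rho_r\in\intt\rho(F)$ whose convex hull contains $C$ in its interior. Let $Q$ be the union of the corresponding orbits given by (T1), and take $h$, $H$ and $s$ from (T2) and (T3).

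The displacement $H-\mathrm{id}$ descends to a continuous map $\varphi\colon\mathbb T^2\to\R^2$. Its Birkhoff averages under $h$ are the vectors $(H^n(z)-z)/n$. As $H=F$ on $\pi^{-1}(Q)$, the convex set $\Rot(\varphi)$ contains $\rho_1,\dots,\rho_r$. Hence $C\subset\intt\Rot(\varphi)$. By (T4) and Corollary~\ref{cor:factor}, there is an $h$-minimal set $\Lambda'$ with $\rho_{\Lambda'}(H)=C$.

Let $\Lambda$ be an $f$-minimal subset of the non-empty compact invariant set $s^{-1}(\Lambda')$. By minimality of $\Lambda'$ we have $s(\Lambda)=\Lambda'$. For $z\in\pi^{-1}(\Lambda)$ and $n\geqslant1$,
$$\big|\big(F^n(z)-z\big)-\big(H^n(\tilde s(z))-\tilde s(z)\big)\big|\leqslant2R.$$
Dividing by $n$, we conclude that $\rho_\Lambda(F)=\rho_{\Lambda'}(H)=C$. The assertion about generic points is Proposition~\ref{prop:minimal}, applied to $f|_\Lambda$ and the displacement $F-\mathrm{id}$.
\end{proof}

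\end{document}
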